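\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\spa}{span}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that Einstein solvmanifolds are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of J. Lauret says that, for a left invariant Einstein metric on a solvable
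Lie group, the orthogonal complement of the derived algebra is abelian. We prove it
by linear algebra. The stratification of the space of Lie brackets used in earlier
proofs is replaced by a least squares problem for the weights of a filtration, whose
solution is controlled by means of Jordan bases.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A Riemannian metric is {\it Einstein} if its Ricci operator equals $cI$ for some
$c\in\RR$. Among homogeneous spaces, the examples with $c<0$ are provided by
{\it solvmanifolds}, by which we mean simply connected solvable Lie groups carrying a
left invariant metric. There are no others, as C. B\"ohm and R. Lafuente \cite{BL2}
showed in their solution of the Alekseevskii conjecture (see also \cite{MW}).

Let $\sg$ be the metric Lie algebra of a solvmanifold, and put $\ngo=[\sg,\sg]$ and
$\ag=\ngo^\perp$. The solvmanifold is said to be {\it standard} when $[\ag,\ag]=0$.
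This is the hypothesis under which J. Heber \cite{H} developed the structure and
uniqueness theory of Einstein solvmanifolds. J. Lauret \cite{L1} proved that it
always holds, and our purpose is to give a short, elementary proof of his result.

\begin{maintheorem}[Lauret]
Every Einstein solvmanifold is standard.
\end{maintheorem}

The proofs known to us all go through the Kirwan--Ness stratification \cite{K,N} of
the space of brackets on $\ngo$. In \cite{L1} (see also \cite{L2}) the strata are
constructed over $\RR$ and described by semistability, using the real
Hilbert--Mumford criterion of \cite{RS}. The label $\beta$ of the stratum of $\ngo$
is then shown to satisfy $\beta+\|\beta\|^2I>0$ by studying a minimal vector in an
orbit closure. An analytic construction of the strata is given in \cite{BL1}, and the
extension of the theorem to cocompact actions in \cite{BL2} relies on them too.

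We proceed as follows. In Section \ref{filt} we choose, among the Lie algebra
filtrations of $\ngo$ with weights $w_i\geq 0$, one that minimizes $\sum(w_i-1)^2$.
Everything we need comes from the first variation of this sum. The main point is that
a Jordan basis of a homogeneous nilpotent derivation of the associated graded algebra
provides a variation whose effect can be written down explicitly. This one device
shows both that the weights are positive and that derivations preserve the
filtration. In Section \ref{eins} we add up the Ricci curvatures with the weights
$w_i$ and apply the Cauchy--Schwarz inequality. Apart from linear algebra, the proof
uses only Lie's theorem and the formula for the Ricci curvature of a left invariant
metric. No separate argument is needed when $\ngo$ is abelian, or when $\sg$ is
unimodular, a case which \cite{L1} settles by a theorem of I. Dotti \cite{D}.

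Several of the underlying ideas come from earlier work. Our weights play the role of
the eigenvalues of $I+\beta/\|\beta\|^2$, for which the properties in Proposition
\ref{weights} are established in \cite[Section 2]{L1}; what we contribute is a direct
way to obtain such weights. Section \ref{eins} is a condensed form of the final
argument of \cite{L1}. That argument goes back to the proof of \cite[Theorem 5.3]{H},
and Y. Nikolayevsky \cite[Theorem 1]{Ni} used it to prove the theorem under two
positivity assumptions on the pre-Einstein derivation of the nilradical. Other
special cases were treated in \cite{H,S,NN}.

The least squares problem is a variant, with a sign constraint, of the one defining
the optimal one-parameter subgroups of G. Kempf \cite{Ke} and W. Hesselink \cite{He},
and Lemma \ref{variation} is an elementary counterpart of the semistability of the
limit point in \cite{K,N}. For the relation between instability and filtrations of
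Lie algebras see \cite{Do,J}, and for the use of weighted bases in curvature problems
see also \cite{C}. Finally, the weights in Lemma \ref{jordan} are those of the
classical Jacobson--Morozov, or monodromy, filtration of a nilpotent operator
\cite[1.6]{De}. None of the results of these papers is assumed below.

\section{A filtration of a nilpotent Lie algebra}\label{filt}

Throughout this section, $\ngo$ is a real nilpotent Lie algebra of dimension $n$,
with bracket $\mu$ and an inner product $\la\cdot,\cdot\ra$. We construct an
orthonormal basis of $\ngo$ together with weights having the properties listed in
Proposition \ref{weights}.

\begin{definition}
A {\it weighted basis} $(x_i,w_i)$ is a basis $x_1,\dots,x_n$ of $\ngo$ together with
real numbers $w_1,\dots,w_n$. Let $\lambda$ be a Lie bracket on $\ngo$ and write
$\lambda(x_i,x_j)=\sum_k\lambda_{ij}^kx_k$. The weighted basis is
{\it $\lambda$-admissible} if
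\begin{equation}\label{adm}
w_k\geq w_i+w_j \qquad\text{whenever}\quad \lambda_{ij}^k\neq 0.
\end{equation}
\end{definition}

In terms of the subspaces $\ngo_{\geq t}=\spa\{x_i:w_i\geq t\}$, condition
\eqref{adm} says that $\lambda(\ngo_{\geq s},\ngo_{\geq t})\subset\ngo_{\geq s+t}$
for all $s,t\in\RR$.

Among all $\mu$-admissible weighted bases with nonnegative weights, we choose one
minimizing
\[
\sum_i(w_i-1)^2.
\]
The minimum exists. Indeed, for each basis the allowed vectors $(w_1,\dots,w_n)$ form
a closed cone containing $0$. This cone depends only on which structure constants
vanish, so only finitely many cones occur, and their union has a point nearest to
$(1,\dots,1)$. The Gram--Schmidt process, applied in order of nonincreasing weight,
does not change the subspaces $\ngo_{\geq t}$. We may therefore take the minimizing
basis to be orthonormal. We fix it from now on and denote it by $(e_i,w_i)$.

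Put $\ngo_t=\spa\{e_i:w_i=t\}$, so that $\ngo=\bigoplus_t\ngo_t$. An endomorphism has
{\it degree} $\delta$ if it maps each $\ngo_t$ into $\ngo_{t+\delta}$. A basis is
{\it homogeneous} if it is a union of bases of the $\ngo_t$; it need not be
orthogonal, and we always number it so that $x_i\in\ngo_{w_i}$.

The {\it graded bracket} $\nu$ is defined by letting $\nu(x,y)$ be the
$\ngo_{s+t}$-component of $\mu(x,y)$, for $x\in\ngo_s$ and $y\in\ngo_t$. An iterated
$\mu$-bracket of vectors taken from $\ngo_{t_1},\dots,\ngo_{t_p}$ lies in
$\ngo_{\geq t}$, where $t=t_1+\dots+t_p$, and its $\ngo_t$-component is the
corresponding iterated $\nu$-bracket. Hence $\nu$ inherits the Jacobi identity and
nilpotency from $\mu$.

\begin{lemma}\label{variation}
Let $(x_i,z_i)$ be $\nu$-admissible, with $\{x_i\}$ homogeneous, and assume that
$z_i\geq 0$ whenever $w_i=0$. Then $\sum_i(w_i-1)z_i\geq 0$.
\end{lemma}

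\begin{proof}
Suppose that $\mu_{ij}^k\neq 0$ in the basis $\{x_i\}$. Then $w_k\geq w_i+w_j$. If
equality holds, then $\nu_{ij}^k=\mu_{ij}^k\neq 0$ and so $z_k\geq z_i+z_j$. Thus,
for all small $\varepsilon>0$, the weighted basis $(x_i,w_i+\varepsilon z_i)$ is
$\mu$-admissible, and its weights are nonnegative. By minimality, the derivative of
$\sum_i(w_i+\varepsilon z_i-1)^2$ at $\varepsilon=0$ is nonnegative.
\end{proof}

A {\it Jordan basis} of a nilpotent endomorphism $N$ is a basis made up of chains
\[
x,\;Nx,\;\dots,\;N^lx, \qquad\text{with}\quad N^{l+1}x=0.
\]
Its {\it Jordan weights} are obtained by giving the weight $2r-l$ to the vector
$N^rx$ of such a chain. If $N$ has degree $\delta$, then it has a homogeneous Jordan
basis. Indeed, the usual construction starts the chains of length $l+1$ at a basis of
any complement of $\ker N^l+N(\ker N^{l+2})$ in $\ker N^{l+1}$, and both of these
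subspaces are graded.

\begin{lemma}\label{jordan}
Let $N$ be a nilpotent derivation of $\nu$ of degree $\delta$, and let $\{x_i\}$ be a
homogeneous Jordan basis of $N$, with Jordan weights $h_i$. Then $(x_i,h_i)$ is
$\nu$-admissible and
\begin{equation}\label{slope}
\sum_i(w_i-1)h_i=\frac{\delta}{2}\sum_ih_i^2.
\end{equation}
\end{lemma}

\begin{proof}
Define endomorphisms $Z$ and $L$ on each chain by
\[
Z(N^rx)=(2r-l)N^rx, \qquad L(N^rx)=r(l+1-r)N^{r-1}x, \qquad Lx=0.
\]
Then $[Z,N]=2N$, $[Z,L]=-2L$ and $[N,L]=Z$. We obtain a representation of
$\slg_2(\RR)$ on the space of bilinear maps $\lambda:\ngo\times\ngo\to\ngo$ by
setting
\[
\pi(\alpha)\lambda=\alpha\lambda(\cdot,\cdot)-\lambda(\alpha\cdot,\cdot)
-\lambda(\cdot,\alpha\cdot).
\]
The operator $\pi(Z)$ multiplies each coefficient $\lambda_{ij}^k$ by $h_k-h_i-h_j$.
It preserves $\ker\pi(N)$, and its eigenvalues there are highest weights, hence
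nonnegative. (If $v\in\ker\pi(N)$ is an eigenvector with eigenvalue $a$, and $p$ is
the largest integer with $\pi(L)^pv\neq0$, then
$0=\pi(N)\pi(L)^{p+1}v=(p+1)(a-p)\pi(L)^pv$, so $a=p$.) Since $N$ is a derivation,
$\nu\in\ker\pi(N)$. Therefore $\nu_{ij}^k=0$ whenever $h_k-h_i-h_j<0$.

For \eqref{slope}, note that $\sum_{r=0}^l(2r-l)=0$. So a chain starting in $\ngo_t$
contributes
\[
\sum_{r=0}^l(t+r\delta-1)(2r-l)=\frac{\delta}{2}\sum_{r=0}^l(2r-l)^2
\]
to the left hand side.
\end{proof}

\begin{proposition}\label{weights}
The orthonormal $\mu$-admissible weighted basis $(e_i,w_i)$ has the following
properties.
\begin{itemize}
\item[(i)] $w_i>0$ for all $i$.
\item[(ii)] If $D\in\Der(\mu)$ and $\la De_j,e_k\ra\neq 0$, then $w_k\geq w_j$.
\item[(iii)] $\sum_iw_i\la De_i,e_i\ra=\tr D$ for all $D\in\Der(\mu)$.
\item[(iv)] $\sum_iw_i^2=\sum_iw_i$.
\end{itemize}
\end{proposition}

\begin{proof}
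(i) Suppose that $\ngo_0\neq 0$. Being a nilpotent Lie algebra under $\nu$, it has a
nonzero central element $X$. Then $N=\nu(X,\cdot)$ is a nilpotent derivation of $\nu$
of degree $0$ which vanishes on $\ngo_0$. Take any basis of $\ngo_0$ containing $X$,
and a Jordan basis of $N$ in each of the other $\ngo_t$. Together they form a
homogeneous Jordan basis $\{x_i\}$, whose Jordan weights $h_i$ vanish on $\ngo_0$.

Now raise the weight of $X$ from $0$ to $1$, keep the other $h_i$, and call the
resulting weights $z_i$. They are still $\nu$-admissible. The only inequalities which
could be spoiled are those for which $x_k$ occurs in $\nu(X,x_j)$, and in that case
$x_k=Nx_j$, so that $z_k=z_j+2$. But \eqref{slope} with $\delta=0$ gives
\[
\sum_i(w_i-1)z_i=\sum_i(w_i-1)h_i-1=-1,
\]
contradicting Lemma \ref{variation}. This proves (i). In particular, the sign
condition in Lemma \ref{variation} is vacuous from now on.

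(ii) Write $D=\sum_\delta D_\delta$, with $D_\delta$ of degree $\delta$. If $D$ has
no component of degree less than $\delta$, then $D_\delta\in\Der(\nu)$. To see this,
take $x\in\ngo_s$, $y\in\ngo_t$ and compare the $\ngo_{s+t+\delta}$-components in
$D\mu(x,y)=\mu(Dx,y)+\mu(x,Dy)$.

Suppose that the lowest nonzero component $D_\delta$ has $\delta<0$. Then $D_\delta$
is a nilpotent derivation of $\nu$, and its Jordan weights are not all zero. Thus
\eqref{slope} is negative, again contradicting Lemma \ref{variation}. So $D$ has no
component of negative degree, which is (ii).

(iii) By what we have just proved, $D_0\in\Der(\nu)$. For $a\in\RR$, let $\ngo^a$ be
the real subspace whose complexification is the sum of the generalized eigenspaces of
$D_0$ for the eigenvalues with real part $a$. These subspaces are graded, because
$D_0$ has degree $0$, and $\nu(\ngo^a,\ngo^b)\subset\ngo^{a+b}$, because $D_0$ is a
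derivation. Choose a homogeneous basis such that each $x_i$ lies in some
$\ngo^{a_i}$. Both $(x_i,a_i)$ and $(x_i,-a_i)$ are $\nu$-admissible, and so Lemma
\ref{variation} yields
\[
0=\sum_i(w_i-1)a_i=\sum_t(t-1)\tr(D_0|_{\ngo_t})=\sum_i(w_i-1)\la De_i,e_i\ra.
\]

(iv) Apply Lemma \ref{variation} to $(e_i,w_i)$ and $(e_i,-w_i)$, both of which are
$\nu$-admissible.
\end{proof}

\section{Einstein solvmanifolds}\label{eins}

We now feed these weights into the Einstein equation. Let $\sg=\ag\oplus\ngo$ be the
metric Lie algebra of a solvmanifold, with $\ngo=[\sg,\sg]$ and $\ag=\ngo^\perp$, and
define $H\in\sg$ by $\la H,x\ra=\tr\ad x$ for all $x\in\sg$. For any orthonormal
basis $\{e_i\}$ of $\sg$, the Ricci curvature is (see \cite[7.38]{Bs})
\begin{equation}\label{ricci}
\begin{split}
\la\Ric x,x\ra={}&\frac14\sum_{i,j}\la[e_i,e_j],x\ra^2
-\frac12\sum_{i,j}\la[x,e_i],e_j\ra^2\\
&-\frac12\tr(\ad x\circ\ad x)-\la[H,x],x\ra.
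\end{split}
\end{equation}

By Lie's theorem, $\ngo$ is nilpotent and $\ad x$ is nilpotent for every $x\in\ngo$.
Hence $H\in\ag$, and the third term of \eqref{ricci} vanishes for $x\in\ngo$. For
$x=A\in\ag$ the first and last terms vanish, and we are left with
\begin{equation}\label{ricA}
\la\Ric A,A\ra=-\|S(\ad A)\|^2,
\end{equation}
where $S(\alpha)=\frac12(\alpha+\alpha^t)$ and $\|\alpha\|^2=\tr(\alpha\alpha^t)$.

\begin{theorem}\label{main}
If $\Ric=cI$ for some $c\in\RR$, then $[\ag,\ag]=0$.
\end{theorem}

\begin{proof}
We may assume that $\ag\neq0$, and then $c\leq 0$ by \eqref{ricA}. Let $(e_i,w_i)$,
$1\leq i\leq n$, be the weighted basis of $\ngo$ from Proposition \ref{weights}.
Extend it by an orthonormal basis $e_{n+1},\dots,e_m$ of $\ag$, with weights
$w_{n+1}=\dots=w_m=0$, and put
\[
C_{ij}^k=\la[e_i,e_j],e_k\ra, \qquad d_k=\la[H,e_k],e_k\ra.
\]
Taking $x=e_k$ in \eqref{ricci}, multiplying by $w_k$ and summing over $k$, we get
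\begin{equation}\label{sum}
\frac14\sum_{i,j,k}(w_k-w_i-w_j)(C_{ij}^k)^2=c\sum_kw_k+\sum_kw_kd_k.
\end{equation}

We claim that the right hand side is nonpositive. By Proposition \ref{weights}, (iii),
\[
\sum_kw_kd_k=\tr(\ad H|_{\ngo})=\tr\ad H=\|H\|^2.
\]
The $d_k$ are the diagonal entries of $S(\ad H)$, so \eqref{ricA} gives
$\sum_kd_k^2\leq-c\|H\|^2$. By the Cauchy--Schwarz inequality and Proposition
\ref{weights}, (iv),
\[
\|H\|^4\leq\Big(\sum_kd_k^2\Big)\Big(\sum_kw_k^2\Big)\leq-c\|H\|^2\sum_kw_k.
\]
If $H\neq0$, this says that $c\sum_kw_k+\|H\|^2\leq 0$. If $H=0$, the same inequality
holds because $c\leq0$. The claim follows.

On the other hand, every term on the left of \eqref{sum} is nonnegative. Indeed,
suppose that $C_{ij}^k\neq0$, so that $e_k\in\ngo$. If $e_i,e_j\in\ngo$, then
$w_k\geq w_i+w_j$ by admissibility. If exactly one of them lies in $\ag$, say $e_i$,
then the same inequality follows from Proposition \ref{weights}, (ii), applied to
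$\ad e_i|_{\ngo}$. If both lie in $\ag$, then $w_k-w_i-w_j=w_k>0$ by Proposition
\ref{weights}, (i).

All these terms must therefore vanish, and so the last case cannot occur. That is,
$[\ag,\ag]=0$.
\end{proof}

\end{document}
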